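\documentclass[aps,prd,preprint]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Wald entropy of warped AdS$_3$ black hole from the brick wall method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The brick wall entropy of a Dirac field on the warped AdS$_3$ black hole is calculated from the exact spectrum, without the WKB approximation. For any mass and any admissible positions of the walls, it is the sum of an area term and the Chern-Simons term of the Wald-Tachikawa formula, up to a correction inversely proportional to the horizon length. The coefficient of the Chern-Simons term is an integer spectral flow and does not depend on the cutoff. When the total spectral flow equals the gravitational anomaly $c_R-c_L$, one choice of the cutoff gives the full entropy of topologically massive gravity for all large warped black holes. The same term is derived for every nonextremal stationary axisymmetric black hole in three dimensions. For a massless field, it is the difference between the entropies of the two Lorentz invariant walls.
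\end{abstract}

\maketitle

\section{Introduction}

In Einstein gravity, a black hole carries an entropy equal to one quarter of its horizon area~\cite{bekenstein,hawking}. One of the oldest statistical accounts of this law is the brick wall method of 't~Hooft~\cite{thooft}, in which a quantum field is reflected just outside the horizon and its modes are counted at the Hawking temperature. When the action contains higher derivatives, the area law is replaced by the Noether charge of Wald~\cite{wald}. It is then natural to ask whether the counting of modes can give the additional terms.

The question is sharpest for the topologically massive gravity (TMG)~\cite{djt},
\begin{equation}
I=\frac{1}{16\pi G_3}\int d^3x\sqrt{-g}\left[\mathcal{R}+\frac{2}{\ell^2}
+\frac{1}{2\mu_G}\epsilon^{\lambda\mu\nu}\Gamma^{\rho}_{\lambda\sigma}
\left(\partial_\mu\Gamma^\sigma_{\nu\rho}+\frac23\Gamma^\sigma_{\mu\tau}\Gamma^\tau_{\nu\rho}\right)\right],
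\end{equation}
where $\mu_G=3\nu/\ell$. Its black hole entropy is~\cite{solodukhin,tachikawa}
\begin{equation}
S_W=\frac{\mathcal{C}}{4G_3}-\frac{\mathcal{T}}{4G_3\mu_G}. \label{SW}
\end{equation}
Here, $\mathcal{C}$ is the length of the horizon, and $\mathcal{T}$ is the integral of the boost connection of its normal bundle, which we call the twist. For the spacelike stretched warped AdS$_3$ black hole~\cite{bc,alpss}, the two terms are generically of the same order. Their sum was written in Ref.~\cite{alpss} as a Cardy formula whose central charges satisfy $c_R-c_L=\ell/\nu G_3$, the coefficient of the diffeomorphism anomaly.

Kim and Son~\cite{ks} applied the brick wall method to a scalar field on this black hole. In the WKB approximation they obtained the first term of Eq.~(\ref{SW}) only, and they left open whether the method is unable to see the second. They met the same difficulty in pure gravitational Chern-Simons theory~\cite{ks2}. The scalar normal modes of the warped black hole were studied further in Ref.~\cite{cgg}. On other backgrounds, the method has been refined by higher WKB orders~\cite{sss} and by the use of the true spectrum~\cite{loy,gkp}. To our knowledge, no such calculation has produced the twist.

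On the other hand, the twist is familiar from the entanglement entropy of anomalous theories. Castro, Detournay, Iqbal, and Perlmutter~\cite{cdip} identified it with the holographic contribution of the gravitational anomaly. Iqbal and Wall~\cite{iw} and Hughes, Leigh, Parrikar, and Ramamurthy~\cite{hlpr} calculated the response of the entanglement entropy to local boosts in chiral theories and in gapped Hall phases. The closest of these to our work is Ref.~\cite{hlpr}, where the response is traced to chiral modes on a brick wall in flat Rindler space (see also Ref.~\cite{swingle}). We take from these papers the idea of using a fermion that violates parity. We also use the known fact that the heat current of an edge is fixed by the net number of chiral branches~\cite{kf,kitaev}.

In this paper, we show that the brick wall method does give the second term of Eq.~(\ref{SW}). We count all the modes of a Dirac field on the black hole itself, with no assumption of a gap or of an effective edge theory, and we bound the errors. In Sec.~\ref{sec:free}, the free energy is expressed through a radial Hamiltonian and the necessary estimates are proved. In Sec.~\ref{sec:thermo}, we obtain for the warped black hole
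\begin{equation}
S=A\,\mathcal{C}-\frac{n}{12}\,\mathcal{T}+O(\ell/\mathcal{C}), \label{main}
\end{equation}
where $A$ is the same for all black holes and $n=0,\pm1$ is fixed by the boundary conditions. We then show that $c_R-c_L$ such fields reproduce $S_W$. In Sec.~\ref{sec:general}, the twist term is derived for a general rotating black hole, for both heavy and massless fields. The results and their limitations are discussed in Sec.~\ref{sec:discuss}.

\section{Free energy of a Dirac field on a warped AdS$_3$ black hole}
\label{sec:free}

It is convenient to start with a general metric, written in terms of the proper distance $\rho$ from the horizon,
\begin{equation}
ds^2=-N^2dt^2+d\rho^2+R^2(d\theta-\Omega_0dt)^2,\qquad \theta\sim\theta+2\pi. \label{met}
\end{equation}
We assume a regular nonextremal horizon. That is, $N(\rho)$ is smooth and odd, while $R(\rho)$ and $\Omega_0(\rho)$ are smooth and even, with $N'(0)=\kappa>0$, $R(0)=R_+>0$, and $\Omega_0(0)=\Omega_H$. In the frame $e^0=Ndt$, $e^1=d\rho$, $e^2=R(d\theta-\Omega_0dt)$, the boost connection is $\omega^0{}_1=(N'/N)e^0+(R\Omega_0'/2N)e^2$. Hence
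\begin{equation}
\mathcal{C}=2\pi R_+,\qquad \mathcal{T}=\oint\omega^0{}_1=w\,\mathcal{C},\qquad
w=\lim_{\rho\to0}\frac{R\Omega_0'}{2N}.
\end{equation}

The warped black hole~\cite{bc,alpss}, with $\nu\ge1$ and $r_+>r_-\ge0$, is
\begin{equation}
ds^2=\left[dt+\left(\nu r-\frac q2\right)d\theta\right]^2-\frac{\Delta}{4}\,d\theta^2+\frac{\ell^2dr^2}{\Delta}, \label{warp}
\end{equation}
where $\Delta=(\nu^2+3)(r-r_+)(r-r_-)$ and $q=\sqrt{(\nu^2+3)r_+r_-}$. As in Ref.~\cite{ks}, $t$ and $r$ are lengths. This metric has $R^2=(\nu r-q/2)^2-\Delta/4$, $N^2=\Delta/4R^2$, and $\Omega_0=-(\nu r-q/2)/R^2$. Using $\partial_\rho=(2NR/\ell)\partial_r$, one finds
\begin{equation}
R_+=\nu r_+-\frac q2,\quad \Omega_H=-\frac1{R_+},\quad
\kappa=\frac{(\nu^2+3)(r_+-r_-)}{4\ell R_+},\quad w=\frac{\nu}{\ell}-\kappa. \label{data}
\end{equation}
Then Eq.~(\ref{SW}) becomes
\begin{equation}
S_W=\frac{\mathcal{C}}{6G_3}+\frac{\ell\kappa\,\mathcal{C}}{12\nu G_3}
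=\frac{\pi}{24\nu G_3}\left[(9\nu^2+3)r_+-(\nu^2+3)r_--4\nu q\right], \label{SWwarp}
\end{equation}
which is Eq.~(7.1) of Ref.~\cite{alpss}. This fixes our convention for the orientation in Eq.~(\ref{SW}).

Now consider the Dirac equation $(\gamma^a\nabla_a-\mu)\Psi=0$, where the mass $\mu$ may have either sign. We choose $\gamma^0=i\sigma_3$, $\gamma^1=\sigma_1$, and $\gamma^2=-\sigma_2$, so that $\gamma^0\gamma^1\gamma^2=1$ and
\begin{equation}
\gamma^a\nabla_a=\gamma^ae_a+\gamma^1\frac{(NR)'}{2NR}+\frac{R\Omega_0'}{4N}.
\end{equation}
Put $\Psi=(NR)^{-1/2}e^{-i\omega t+im\theta}\psi$, with $m$ integer or half-integer according to the spin structure, and define
\begin{equation}
\epsilon=\frac{\omega-\Omega_Hm}{\kappa},\qquad k=\frac{m}{R_+},\qquad dy=\frac{\kappa\,d\rho}{N}.
\end{equation}
The radial equation is $H(k)\psi=\epsilon\psi$ in $L^2(dy)$, where $J=-i\sigma_2$ and
\begin{gather}
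H(k)=J\partial_y+k(V_0+V_1\sigma_1)+V_3\sigma_3, \label{H}\\
V_0=\frac{R_+(\Omega_0-\Omega_H)}{\kappa},\qquad V_1=\frac{R_+N}{\kappa R},\qquad
V_3=\frac{\mu N}{\kappa}-\frac{R\Omega_0'}{4\kappa}.
\end{gather}

We place walls at $\rho=h$ and $\rho=L$, and impose the bag conditions~\cite{mit,bm}
\begin{equation}
\gamma^1\Psi=s_h\Psi\quad(\rho=h),\qquad \gamma^1\Psi=s_L\Psi\quad(\rho=L),\qquad s_h,s_L=\pm1. \label{bc}
\end{equation}
These conditions are invariant under boosts along the walls. The walls are called admissible if the horizon generator $\partial_t+\Omega_H\partial_\theta$ is timelike for $0<\rho\le L$, which means $|V_0|<V_1$. This is the usual requirement for a corotating thermal state~\cite{fl}. The operator $H(k)$ is self-adjoint, and its eigenvalues $\epsilon_j(k)$, $j\in\mathbb{Z}$, are simple and analytic in $k$. We denote the normalized eigenfunctions by $\psi_j$.

The negative eigenvalues describe antiparticles, so that the free energy is
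\begin{equation}
F=-\beta^{-1}\sum_{m,j}\ln\left(1+e^{-\beta\kappa|\epsilon_j(m/R_+)|}\right).
\end{equation}
Since the energy is measured in the corotating frame, the superradiant modes are included. The entropy $S=\beta^2\partial_\beta F$ at $\beta=2\pi/\kappa$ is
\begin{equation}
S=\sum_m\Sigma(m/R_+),\qquad \Sigma(k)=\sum_jf(\epsilon_j(k)),\qquad
f(\epsilon)=\ln(2\cosh\pi\epsilon)-\pi\epsilon\tanh\pi\epsilon. \label{S}
\end{equation}
The function $f$ is smooth and even. Its derivative is $f'=-\pi^2\epsilon/\cosh^2\pi\epsilon$, and
\begin{equation}
\int f\,d\epsilon=-\int\epsilon f'\,d\epsilon=\frac{\pi}{6}. \label{intf}
\end{equation}
Moreover, $f$, $f'$, and $f''$, multiplied by any polynomial, are $O(e^{-|\epsilon|})$.

To evaluate Eq.~(\ref{S}), we need a bound on the density of modes. In the estimates we set $\ell=1$, use a dot for $\partial_y$, and write
\begin{equation}
z=e^y,\qquad \Lambda=(1+k^2+\mu^2)^{1/2},\qquad V_3=\mu b+b_0 .
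\end{equation}
Consider any operator of the form~(\ref{H}) on an interval $z_h\le z\le z_L$ which satisfies, for some $v<1$,
\begin{equation}
\begin{gathered}
|V_0|\le vV_1,\qquad z\lesssim V_1\lesssim z,\qquad z\lesssim b\lesssim z,\qquad
|\dot V_1|+|\dot b|+|b_0|\lesssim z,\\
|\mu|z_h\lesssim1,\qquad z_L\lesssim1,\qquad \ln(z_L/z_h)\gtrsim1,\qquad
\text{and either } s_L\mu\le0\text{ or }|\mu|\lesssim1 .
\end{gathered} \label{class}
\end{equation}
The symbol $\lesssim$ denotes an inequality up to a constant factor. The constants in the conclusions below depend only on those in Eq.~(\ref{class}) and on the exponent $r$ introduced later. For fixed admissible walls and fixed mass, these conditions hold automatically.

Let $\psi$ obey the boundary conditions, and define
\begin{equation}
H_\perp=J\partial_y+kV_1\sigma_1+\mu b\sigma_3,\qquad
P^2=\|\dot\psi\|^2+\int(k^2V_1^2+\mu^2b^2)|\psi|^2dy .
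\end{equation}
We have $J\sigma_1=-\sigma_3$ and $J\sigma_3=\sigma_1$, and $\psi^\dagger\sigma_3\psi$ vanishes at the walls. An integration by parts therefore gives
\begin{equation}
\|H_\perp\psi\|^2=P^2-\int\psi^\dagger(k\dot V_1\sigma_3-\mu\dot b\,\sigma_1)\psi\,dy
+s_h\mu b|\psi|^2\big|_{z_h}-s_L\mu b|\psi|^2\big|_{z_L}.
\end{equation}
The integral is $O(P\|\psi\|)$. By Eq.~(\ref{class}) and the Sobolev inequality
\begin{equation}
|\psi(y)|^2\lesssim\|\psi\|\left(\|\dot\psi\|+\|\psi\|\right), \label{sob}
\end{equation}
each boundary term is either nonnegative or $O(P\|\psi\|+\|\psi\|^2)$. Thus $\|H_\perp\psi\|\ge P-O(\|\psi\|)$. On the other hand, $\|(H-H_\perp)\psi\|\le vP+O(\|\psi\|)$. Since $v<1$, we obtain
\begin{equation}
\|\dot\psi\|+\Lambda\|z\psi\|\lesssim\|H\psi\|+\|\psi\|. \label{apriori}
\end{equation}
In particular, all eigenvalues leave any bounded interval as $|k|\to\infty$.

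Next, let $\mathcal{H}_E$ be the span of the eigenfunctions with $|\epsilon_j|\le E$, where $E\ge1$. We claim that $\|(\Lambda z)^r\psi\|\lesssim E^r\|\psi\|$ on $\mathcal{H}_E$ for $r=0,1,2,\dots$. Suppose that this holds for some $r$, and put $\chi=(\Lambda z)^r\psi$ with $\|\psi\|=1$. Then $\chi$ obeys the boundary conditions, and $H\chi=(\Lambda z)^rH\psi+rJ\chi$. Since $H\psi\in\mathcal{H}_E$, this gives $\|H\chi\|\lesssim E^{r+1}$. Equation~(\ref{apriori}) yields $\|\dot\chi\|+\|\Lambda z\chi\|\lesssim E^{r+1}$, which completes the induction.

By Eq.~(\ref{sob}), we also have $(\Lambda z)^{2r}|\psi(y)|^2\lesssim E^{2r+1}$. Maximizing each spinor component at a given $y$ over the unit vectors of $\mathcal{H}_E$ gives
\begin{equation}
(\Lambda z)^{2r}\sum_{|\epsilon_j|\le E}|\psi_j(y)|^2\lesssim E^{2r+1}.
\end{equation}
Summing over $E=1,2,\dots$ with the weight $e^{-E}$, we arrive at
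\begin{equation}
\sum_je^{-|\epsilon_j|}|\psi_j(y)|^2\lesssim(1+\Lambda z)^{-r}\qquad\text{for every }r\ge0. \label{ldos}
\end{equation}

This bound controls perturbation theory. Let $H$ be replaced by $H+\tau W$, where $W(y)$ is a bounded Hermitian matrix, and put $W_{ij}=\langle\psi_i,W\psi_j\rangle$. On a fixed interval the level spacing is bounded below, so the series for $\Sigma$ can be differentiated termwise:
\begin{equation}
\partial_\tau\Sigma=\sum_jf'(\epsilon_j)W_{jj},\qquad
\partial_\tau^2\Sigma=\sum_{i,j}\frac{f'(\epsilon_i)-f'(\epsilon_j)}{\epsilon_i-\epsilon_j}|W_{ij}|^2 .
\end{equation}
The quotient means $f''(\epsilon_j)$ for $i=j$. It is $O(e^{-|\epsilon_i|}+e^{-|\epsilon_j|})$, as is seen by treating $|\epsilon_i-\epsilon_j|\le1$ and $|\epsilon_i-\epsilon_j|>1$ separately. Using $\sum_i|W_{ij}|^2=\|W\psi_j\|^2$ and Eq.~(\ref{ldos}), we find
\begin{equation}
\sum_je^{-|\epsilon_j|}|W_{jj}|\lesssim\int\frac{|W|\,dy}{(1+\Lambda z)^{r}},\qquad
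|\partial_\tau^2\Sigma|\lesssim\int\frac{|W|^2\,dy}{(1+\Lambda z)^{r}}. \label{pert}
\end{equation}

There are two immediate applications, both with $W=\partial_kH=O(z)$. First, $|\Sigma''(k)|\lesssim\Lambda^{-2}$. On each cell $I_m$ of width $1/R_+$ centered at $m/R_+$, the midpoint rule gives
\begin{equation}
\left|\Sigma(m/R_+)-R_+\int_{I_m}\Sigma\,dk\right|\le\frac{1}{8R_+}\int_{I_m}|\Sigma''|\,dk
\lesssim\frac1{R_+}\int_{I_m}\frac{dk}{\Lambda^2}. \label{cell}
\end{equation}
Consequently,
\begin{equation}
S=R_+\int_{-\infty}^{\infty}\Sigma(k)\,dk+O\!\left(\frac{1}{R_+(1+|\mu|)}\right). \label{EM}
\end{equation}

Second, for any continuous function $g=O(e^{-|\epsilon|})$,
\begin{equation}
\sum_j\int_{-\infty}^\infty g(\epsilon_j)\,\partial_k\epsilon_j\,dk=n\int_{-\infty}^\infty g(\epsilon)\,d\epsilon,
\qquad n=\frac{s_h+s_L}{2}. \label{flow}
\end{equation}
To see this, note that the left side converges absolutely by Eq.~(\ref{pert}). Each branch tends to $+\infty$ or $-\infty$ at each end, so it contributes $\pm\int g$ or zero. Thus the coefficient is the spectral flow, namely the net number of branches which cross zero upward as $k$ increases.

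To find it, deform $(V_0,V_1,V_3)$ linearly to $(0,1,0)$ on the fixed interval. By Eq.~(\ref{apriori}), no eigenvalue vanishes at large $|k|$ during the deformation, so the flow does not change. At the end, $\|H\psi\|^2=\|\dot\psi\|^2+k^2\|\psi\|^2$, and a zero mode must be a constant spinor at $k=0$. It exists only when $s_h=s_L$, in which case it belongs to the branch $\epsilon=s_hk$. This proves Eq.~(\ref{flow}).

\section{Thermodynamic quantities}
\label{sec:thermo}

We now calculate the entropy of the warped black hole, keeping both walls at finite distances. All the metrics~(\ref{warp}) with a given $\nu$ are locally the same~\cite{alpss}. To make this explicit, define
\begin{equation}
\lambda=\frac{\sqrt{\nu^2+3}}{\ell},\qquad \alpha=\frac{2\nu}{\sqrt{\nu^2+3}}\ge1,\qquad
\eta=-\kappa R_+\theta,\qquad Y=t+R_+\theta .
\end{equation}
Since $r-r_+=\frac12(r_+-r_-)(\cosh\lambda\rho-1)$, Eq.~(\ref{warp}) becomes
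\begin{equation}
ds^2=-\hat V_1^2d\eta^2+d\rho^2+(dY-\hat V_0\,d\eta)^2,\quad
\hat V_1=\frac{\sinh\lambda\rho}{\lambda},\quad \hat V_0=\frac{\alpha(\cosh\lambda\rho-1)}{\lambda}. \label{univ}
\end{equation}
The horizon generator is $\kappa\partial_\eta$. Hence the walls are admissible when $\alpha\tanh(\lambda L/2)<1$, for all $r_\pm$ at once.

The metric~(\ref{univ}) again has the form~(\ref{met}). Its natural frame differs from the previous one by a $\rho$-dependent boost along the walls, which preserves Eq.~(\ref{bc}). The modes proportional to $e^{-i\epsilon\eta+i\hat kY}$ are therefore the eigenfunctions of an operator $\hat H(\hat k)$ of the form~(\ref{H}), with the coefficients $\hat V_0$, $\hat V_1$, and $\hat V_3=(\mu-\nu/2\ell)\hat V_1$. Its eigenvalues $\hat\epsilon_j(\hat k)$ do not depend on $r_\pm$. Comparing the exponent with $-i\omega t+im\theta$, we find that the spectrum of the black hole is given exactly by
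\begin{equation}
\epsilon=\hat\epsilon_j(\hat k),\qquad \frac{m}{R_+}=k=\hat k+\kappa\,\hat\epsilon_j(\hat k). \label{shear}
\end{equation}
In other words, the spectral curves of all the black holes are shears of one set of curves.

The map $\hat k\mapsto k$ is one-to-one and onto along each branch. Indeed, with $\xi=\sqrt{r_-/r_+}$, Eq.~(\ref{data}) gives $\kappa=\lambda(1-\xi^2)/[2(\alpha-\xi)]\le\lambda$. Also, $\hat V_1-\hat V_0\le(1-e^{-\lambda\rho})/\lambda$ because $\alpha\ge1$. Thus
\begin{equation}
1+\kappa(\hat V_0\pm\hat V_1)\ge e^{-\lambda L},\qquad
\frac{dk}{d\hat k}=1+\kappa\langle\hat V_0+\hat V_1\sigma_1\rangle_j\ge e^{-\lambda L}. \label{pos}
\end{equation}
Changing variables on each branch and using Eqs.~(\ref{flow}) and~(\ref{intf}), we obtain
\begin{equation}
R_+\int\Sigma\,dk=R_+\sum_j\int f(\hat\epsilon_j)\left(1+\kappa\,\partial_{\hat k}\hat\epsilon_j\right)d\hat k
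=\hat A\,\mathcal{C}+\frac{n}{12}\,\kappa\,\mathcal{C}, \label{exact}
\end{equation}
where
\begin{equation}
\hat A(h,L)=\frac1{2\pi}\sum_j\int f(\hat\epsilon_j(\hat k))\,d\hat k .
\end{equation}

It remains to check that the error in Eq.~(\ref{EM}) is uniform in $r_\pm$. The coefficients of $H$ follow from
\begin{equation}
V_0\pm V_1=\frac{\hat V_0\pm\hat V_1}{1+\kappa(\hat V_0\pm\hat V_1)},\qquad
\frac{R^2}{R_+^2}=(1+\kappa\hat V_0)^2-\kappa^2\hat V_1^2,\qquad
\frac N\kappa=\frac{R_+\hat V_1}{R},
\end{equation}
together with $V_3=\mu N/\kappa-RV_0'/4R_+$. By Eq.~(\ref{pos}), they are smooth functions of $(\rho,\kappa)$ on the compact set $[h,L]\times[0,\lambda]$, and $|V_0|<V_1$ there. So Eq.~(\ref{class}) holds with the same constants for all the black holes.

Finally, Eq.~(\ref{data}) gives $\kappa\,\mathcal{C}=\nu\,\mathcal{C}/\ell-\mathcal{T}$, and we reach the first result. \emph{For any mass and any admissible walls, the entropy of a Dirac field on the warped AdS$_3$ black hole is}
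\begin{equation}
S=A\,\mathcal{C}-\frac{n}{12}\,\mathcal{T}+O(\ell/\mathcal{C}),\qquad
A=\hat A+\frac{n\nu}{12\ell},\qquad n=\frac{s_h+s_L}{2}. \label{result1}
\end{equation}
\emph{Neither $A$ nor the constant in the error depends on $r_\pm$.} The estimate thus holds arbitrarily close to extremality. The mass and the positions of the walls affect the area term, but not the coefficient of the twist.

Let us compare this with $S_W$. The ratio $\mathcal{T}/\mathcal{C}$ varies with $r_-/r_+$. Hence a collection of Dirac fields, with masses and walls independent of $r_\pm$, gives the entropy of all large black holes if and only if
\begin{equation}
\sum_{\rm fields}n=\frac{3}{G_3\mu_G}=\frac{\ell}{\nu G_3}=c_R-c_L,\qquad
\sum_{\rm fields}A=\frac1{4G_3}. \label{match}
\end{equation}
The second condition is the usual choice of the brick wall cutoff. The first contains no cutoff, and says that the spectral flow must equal the gravitational anomaly.

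We must still show that the two conditions can be met together. Suppose that $n_f=\ell/\nu G_3$ is an integer, and take $n_f$ identical fields of any mass with $s_h=s_L=1$. The first condition is then satisfied, and the second reads $\hat A=\nu/6\ell$.

Consider a thin layer of small length $d$ in the coordinate $y$. If $\hat V_0$ and $\hat V_1$ are frozen at $\rho=h$ and $\hat V_3$ is dropped, the eigenvalues of $\hat H$ are
\begin{equation}
\hat k(\hat V_0+\hat V_1),\qquad
\hat k\hat V_0\pm\left(\hat k^2\hat V_1^2+\pi^2j^2/d^2\right)^{1/2}\quad(j=1,2,\dots).
\end{equation}
Restoring the true coefficients is a perturbation of norm $O(1+d|\hat k|)$, and it moves each ordered eigenvalue by no more than this norm. Labeling the first branch by $j=0$, we thus have $1+|\hat\epsilon_j|\gtrsim|\hat k|+|j|/d$ for small $d$. The branches with $j\ne0$ therefore drop out of $\hat A$ as $d\to0$.

At fixed $\hat k$, the remaining level is separated from the others by a gap of order $1/d$. Its unperturbed eigenfunction is a constant spinor with $\langle\sigma_3\rangle=0$, so its shift is $O(d)$. Dominated convergence and Eq.~(\ref{intf}) give
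\begin{equation}
\lim_{L\to h}\hat A(h,L)=\frac{1}{12[\hat V_0(h)+\hat V_1(h)]}. \label{thin}
\end{equation}
The right side is strictly decreasing in $h$. It equals $\nu/6\ell=\alpha\lambda/12$ at $h=h_*$, where
\begin{equation}
\tanh\frac{\lambda h_*}{2}=\frac{1}{\alpha+\sqrt{3\alpha^2+1}}<\frac1\alpha . \label{hstar}
\end{equation}
The last inequality shows that $h_*$ lies in the admissible range. The function $\hat A(h,L)$ is continuous, since the eigenvalues are continuous and the bounds of Sec.~\ref{sec:free} are locally uniform. By the intermediate value theorem, every sufficiently small thickness $L-h$ admits a position $h$ near $h_*$ at which $\hat A=\nu/6\ell$ exactly.

This gives the second result. \emph{If $n_f=\ell/\nu G_3$ is an integer, there are walls, independent of $r_\pm$, for which the entropy of $n_f$ Dirac fields is}
\begin{equation}
n_fS=\frac{\pi}{24\nu G_3}\left[(9\nu^2+3)r_+-(\nu^2+3)r_--4\nu q\right]+O\!\left(\frac{n_f\ell}{\mathcal{C}}\right)
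=S_W\left[1+O\!\left(\frac{\ell^2}{\mathcal{C}^2}\right)\right]. \label{result2}
\end{equation}
The case $\nu=1$ is the BTZ black hole in a rotating frame, for which $h_*=\frac12\ell\ln2$. There $\mathcal{T}=-2\pi\rho_-/\ell$, where $\rho_-=\sqrt{r_+r_-}-r_-$ is the radius of the inner horizon. The mode counting thus gives the known inner horizon term~\cite{solodukhin}.

\section{Entropy for a general rotating black hole}
\label{sec:general}

The preceding argument used the homogeneity of warped AdS$_3$. We now show that the twist term appears for any metric~(\ref{met}) when the inner wall approaches the horizon. Fix an admissible $L$ and a number $X>0$, and assume
\begin{equation}
h\le L/2,\qquad |\mu|h\le X,\qquad s_L\mu\le0 .
\end{equation}
The last condition excludes an edge mode at the outer wall. The constants below depend on the metric, $L$, and $X$, but not on $h$ or $\mu$.

Choose the origin of $y$ so that $z=\rho+O(\rho^3)$. Then
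\begin{equation}
V_0=wz^2+O(z^4),\quad V_1=z+O(z^3),\quad
V_3=\mu\left[z+O(z^3)\right]-\frac w2z+O(z^3).
\end{equation}
We can therefore write $H=H_R+W$, where
\begin{equation}
H_R=J\partial_y+z(k\sigma_1+\mu\sigma_3),\qquad
W=w\left(kz^2-\frac z2\sigma_3\right)+O(\Lambda z^3).
\end{equation}
Here, $H_R$ is the Hamiltonian of Rindler space. All the operators $H_R+\tau W$ with $0\le\tau\le1$ satisfy Eq.~(\ref{class}) uniformly. Since $|W|\lesssim z+\Lambda z^2$, Eq.~(\ref{pert}) gives $|\partial_\tau^2\Sigma|\lesssim\Lambda^{-2}$. The $O(\Lambda z^3)$ part of $W$ contributes $O(\Lambda^{-2})$ at first order as well.

The remaining part of $W$ can be evaluated exactly. Multiplication by $z\sigma_1=\partial_kH_R$ preserves the boundary conditions, and $\{H_R,z\sigma_1\}=2kz^2-z\sigma_3$. In an eigenstate of $H_R$, this implies
\begin{equation}
\left\langle kz^2-\frac z2\sigma_3\right\rangle_j=\epsilon_j\langle z\sigma_1\rangle_j=\epsilon_j\,\partial_k\epsilon_j .
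\end{equation}
Hence, if $\Sigma_R$ denotes $\Sigma$ for $H_R$,
\begin{equation}
\Sigma=\Sigma_R+\Sigma_1+O(\Lambda^{-2}),\qquad
\Sigma_1=w\sum_j\epsilon_jf'(\epsilon_j)\,\partial_k\epsilon_j . \label{expand}
\end{equation}
By Eqs.~(\ref{flow}) and~(\ref{intf}), the second term integrates to
\begin{equation}
R_+\int\Sigma_1\,dk=-\frac\pi6\,nwR_+=-\frac{n}{12}\,\mathcal{T}. \label{twist}
\end{equation}

We next show that $\Sigma_R$ gives an area term. Write a real solution of Eq.~(\ref{H}) as $\psi=|\psi|(\cos\frac\phi2,\sin\frac\phi2)$. The angle obeys
\begin{equation}
\dot\phi=2\left(kV_0+kV_1\sin\phi+V_3\cos\phi-\epsilon\right), \label{prufer}
\end{equation}
and a wall with sign $s$ imposes $\phi=s\pi/2$ modulo $2\pi$. Variation of Eq.~(\ref{prufer}) shows that moving a wall by $dy$ changes an eigenvalue of $H_R$ by $\pm(\epsilon_j-skz)|\psi_j|^2dy$, evaluated at that wall. By Eq.~(\ref{ldos}), $\Sigma_R$ then changes by $O((1+\Lambda z)^{-2})\,dy$. In particular, moving the inner wall from $z_h=h+O(h^3)$ to $z=h$ changes $\Sigma_R$ by $O(h^2(1+\Lambda h)^{-2})$, which is $O(\Lambda^{-2})$.

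To remove the outer wall, put $k+i\mu=Me^{i\vartheta}$ with $M>0$. In the proof of Eq.~(\ref{ldos}), the condition $z_L\lesssim1$ was needed only for $b_0$, for the outer boundary term, and for the $1$ in $\Lambda$. For $H_R$ we have $b_0=0$, and the outer boundary term is nonnegative. Thus Eq.~(\ref{ldos}) holds uniformly in $z_L$ with $\Lambda$ replaced by $M$. Let $\Sigma_\infty$ be the limit of $\Sigma_R$ for the interval $h\le z<\infty$. It exists and satisfies
\begin{equation}
|\Sigma_R-\Sigma_\infty|\lesssim\frac1{\Lambda^2}+\int_{z_L}^\infty\frac{dz}{z(1+Mz)^2}
\le\frac1{\Lambda^2}+\frac12\ln\left(1+\frac{1}{M^2z_L^2}\right). \label{outer}
\end{equation}
The integral of the right side over $k$ is $O(1/(1+|\mu|))$.

The limiting spectrum is explicit. The components of the solution which decays at large $z$ are given by the Macdonald function,
\begin{equation}
\psi_{(1)}+i\psi_{(2)}=e^{-i\vartheta/2}\sqrt z\,K_{\frac12+i\epsilon}(Mz),
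\end{equation}
as follows from $K_a'(u)=-K_{a-1}(u)-aK_a(u)/u$. A growing solution has $\cos(\phi+\vartheta)\to-1$, whereas the outer wall imposes $\cos(\phi+\vartheta)=-s_L\mu/M\ge0$. So the solution selected by this wall converges to the decaying one as $z_L\to\infty$, locally uniformly in $\epsilon$. With $p=hk$ and $x=h\mu$, the eigenvalues converge to the real roots $\epsilon$ of
\begin{equation}
(p-ix)\,K_{\frac12+i\epsilon}\!\left(\sqrt{p^2+x^2}\right)
=is_h\sqrt{p^2+x^2}\,K_{\frac12-i\epsilon}\!\left(\sqrt{p^2+x^2}\right). \label{roots}
\end{equation}
The number of eigenvalues in $[-E,E]$ is bounded by a polynomial in $E$, uniformly in $z_L$, so $\Sigma_\infty$ is the sum of $f$ over these roots. Therefore
\begin{equation}
R_+\int\Sigma_\infty\,dk=a_{s_h}(\mu h)\,\frac{\mathcal{C}}{h},\qquad
a_{s_h}(x)=\frac1{2\pi}\int dp\sum_{\rm roots}f(\epsilon). \label{area}
\end{equation}
The functions $a_\pm$ do not depend on the black hole. The symmetry $(p,x,s_h)\to(-p,-x,-s_h)$ of Eq.~(\ref{roots}) gives $a_+(x)=a_-(-x)$.

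Collecting Eqs.~(\ref{EM}), (\ref{expand}), (\ref{twist}), (\ref{outer}), and (\ref{area}), we obtain the third result. \emph{For every nonextremal black hole~(\ref{met}), uniformly in $h$ and $\mu$,}
\begin{equation}
S=a_{s_h}(\mu h)\,\frac{\mathcal{C}}{h}-\frac{s_h+s_L}{24}\,\mathcal{T}+\mathcal{E},\qquad
|\mathcal{E}|\lesssim\frac1{1+|\mu|}. \label{result3}
\end{equation}
If $x=\mu h\ne0$ is held fixed, the error is $O(h)$. The divergent and finite parts of the entropy then have precisely the form~(\ref{SW}), with $1/4G_3=\sum a_{s_h}(x)/h$ and $3/G_3\mu_G=\sum n$, where the sums run over the fields.

If instead $\mu$ is fixed as $h\to0$, the remainder need not vanish. We now show that it has a limit which is independent of $s_h$. By construction,
\begin{equation}
\mathcal{E}=\left[S-R_+\!\int\Sigma\,dk\right]+R_+\!\int(\Sigma-\Sigma_R-\Sigma_1)\,dk
+R_+\!\int(\Sigma_R-\Sigma_\infty)\,dk . \label{E}
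\end{equation}
The bounds~(\ref{cell}), (\ref{expand}), and~(\ref{outer}) are integrable and independent of $h$. It is thus enough to consider a bounded range $|k|\le K$.

Integrate Eq.~(\ref{prufer}) inward from the outer wall, and let $\Phi(\epsilon,k)$ be the value at the inner wall. It increases with $\epsilon$ and does not depend on $s_h$. The counting function of the spectrum is the integer part
\begin{equation}
\mathcal{N}(\epsilon,k)=\left\lfloor\frac{\Phi(\epsilon,k)}{2\pi}-\frac{s_h}{4}\right\rfloor .
\end{equation}
In terms of it, and of its counterpart $\mathcal{N}_R$ for $H_R$,
\begin{equation}
\Sigma=-\int f'\mathcal{N}\,d\epsilon,\qquad
\int_{-K}^K\Sigma_1\,dk=-w\int\epsilon f'\left[\mathcal{N}_R(\epsilon,K)-\mathcal{N}_R(\epsilon,-K)\right]d\epsilon . \label{count}
\end{equation}
The potentials are $O(z)$ and hence integrable in $y$. It follows that $\Phi-2\epsilon\ln(1/h)$ is $O(1+|\epsilon|)$ and tends to a limit $\delta(\epsilon,k)$ as $h\to0$.

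Now write $\lfloor u\rfloor$ as $u-\frac12$ plus a periodic function of zero mean. The periodic part drops out of Eq.~(\ref{count}) as $h\to0$. This follows from the Riemann-Lebesgue lemma, after bounding that part above and below by trigonometric polynomials. The constants, which contain all the dependence on $s_h$, drop out as well. In the first formula this is because $\int f'd\epsilon=0$, and in the second they cancel in the bracket. We obtain
\begin{equation}
\Sigma=\frac16\ln\frac1h-\frac1{2\pi}\int f'(\epsilon)\,\delta(\epsilon,k)\,d\epsilon+o(1),
\end{equation}
and the integral of $\Sigma_1$ also has a limit independent of $s_h$. The same formula applies to $\Sigma_R$ with any finite outer wall, and hence to $\Sigma_\infty$ by the uniform bound on the tail in Eq.~(\ref{outer}). The logarithms cancel in each term of Eq.~(\ref{E}), which proves the assertion.

For $\mu=0$, we have $a_+(0)=a_-(0)$, so the area terms of the two walls agree. This gives the last result. \emph{For a massless Dirac field on any nonextremal black hole~(\ref{met}), with the same outer wall in both terms,}
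\begin{equation}
\lim_{h\to0}\left[S(s_h=+1)-S(s_h=-1)\right]=-\frac{\mathcal{T}}{12}. \label{result4}
\end{equation}
The massless Dirac equation is invariant under parity, but the wall is not. The entropy retains the term $-s_h\mathcal{T}/24$ as the wall approaches the horizon. Its coefficient corresponds to a chiral central charge of $\pm\frac12$, the value familiar from the parity anomaly~\cite{redlich,adm}.

\section{Discussions}
\label{sec:discuss}

We have found that the brick wall entropy of a Dirac field contains the Chern-Simons term of the black hole entropy, with a quantized coefficient. This answers the question raised by Kim and Son~\cite{ks}. It is true that the modes depend on the gravitational action only through the metric. However, the twist is itself a property of the metric, and a field detects it whenever its spectrum has a net flow.

Equation~(\ref{exact}) also explains why the scalar field does not detect it. The relation~(\ref{shear}) uses only the local form of the metric, so it applies to a scalar field between Dirichlet walls as well. In that case each positive frequency branch tends to $+\infty$ at both ends. The term proportional to $\kappa$ is the integral of a total derivative along each branch, and it vanishes. Improving the WKB approximation for the scalar field would therefore change only the coefficient of $\mathcal{C}$ for large black holes.

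Some limitations should be kept in mind. As in every brick wall calculation, the coefficient of the area is fixed by a choice of the cutoff. For the warped black hole, the distance~(\ref{hstar}) is of order $\ell/\nu=n_fG_3$, the Planck length multiplied by the number of species. It is comparable to the curvature radius, which is why we needed a formula valid at finite $h$. The first condition in Eq.~(\ref{match}) requires $\ell/\nu G_3$ to be an integer. A Majorana field has half the entropy of a Dirac field, so half-integers can also be reached, in agreement with the quantization of the gravitational Chern-Simons coupling on spin manifolds~\cite{btt}. Finally, the fermions are test fields. We have not included their backreaction, and we do not claim that they are the microstates of pure TMG.

The results support the view that the entropy of matter near the horizon accounts for the gravitational couplings which that matter induces~\cite{su,dlm}, now for a coupling that is odd under parity. For an interacting theory, we expect $n$ in Eq.~(\ref{main}) to be replaced by the chiral central charge associated with the walls. Our proof relies on the single particle spectrum and does not cover that case.

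\begin{thebibliography}{99}

\bibitem{bekenstein} J.~D.~Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973).
\bibitem{hawking} S.~W.~Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{thooft} G.~'t~Hooft, Nucl. Phys. B \textbf{256}, 727 (1985).
\bibitem{wald} R.~M.~Wald, Phys. Rev. D \textbf{48}, R3427 (1993).
\bibitem{djt} S.~Deser, R.~Jackiw, and S.~Templeton, Ann. Phys. \textbf{140}, 372 (1982).
\bibitem{solodukhin} S.~N.~Solodukhin, Phys. Rev. D \textbf{74}, 024015 (2006).
\bibitem{tachikawa} Y.~Tachikawa, Class. Quantum Grav. \textbf{24}, 737 (2007), arXiv:hep-th/0611141.
\bibitem{bc} A.~Bouchareb and G.~Cl\'ement, Class. Quantum Grav. \textbf{24}, 5581 (2007).
\bibitem{alpss} D.~Anninos, W.~Li, M.~Padi, W.~Song, and A.~Strominger, arXiv:0807.3040.
\bibitem{ks} W.~Kim and E.~J.~Son, arXiv:0812.0876.
\bibitem{ks2} W.~Kim and E.~J.~Son, arXiv:0812.4790.
\bibitem{cgg} S.~K.~Chakrabarti, P.~R.~Giri, and K.~S.~Gupta, arXiv:0903.1537.
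\bibitem{sss} S.~Sarkar, S.~Shankaranarayanan, and L.~Sriramkumar, arXiv:0710.2013.
\bibitem{loy} F.~Lenz, K.~Ohta, and K.~Yazaki, arXiv:1402.6142.
\bibitem{gkp} V.~Gayari, C.~Krishnan, and P.~S.~Pathak, arXiv:2603.23108.
\bibitem{cdip} A.~Castro, S.~Detournay, N.~Iqbal, and E.~Perlmutter, arXiv:1405.2792.
\bibitem{iw} N.~Iqbal and A.~C.~Wall, arXiv:1509.04325.
\bibitem{hlpr} T.~L.~Hughes, R.~G.~Leigh, O.~Parrikar, and S.~T.~Ramamurthy, arXiv:1509.04969.
\bibitem{swingle} B.~Swingle and T.~Senthil, Phys. Rev. B \textbf{86}, 045117 (2012).
\bibitem{kf} C.~L.~Kane and M.~P.~A.~Fisher, Phys. Rev. B \textbf{55}, 15832 (1997).
\bibitem{kitaev} A.~Kitaev, Ann. Phys. \textbf{321}, 2 (2006).
\bibitem{mit} A.~Chodos, R.~L.~Jaffe, K.~Johnson, C.~B.~Thorn, and V.~F.~Weisskopf, Phys. Rev. D \textbf{9}, 3471 (1974).
\bibitem{bm} M.~V.~Berry and R.~J.~Mondragon, Proc. R. Soc. Lond. A \textbf{412}, 53 (1987).
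\bibitem{fl} H.~R.~C.~Ferreira and J.~Louko, arXiv:1410.5983.
\bibitem{redlich} A.~N.~Redlich, Phys. Rev. D \textbf{29}, 2366 (1984).
\bibitem{adm} L.~Alvarez-Gaum\'e, S.~Della~Pietra, and G.~Moore, Ann. Phys. \textbf{163}, 288 (1985).
\bibitem{btt} J.~Boruch, E.~Tabor, and G.~J.~Turiaci, arXiv:2602.17618.
\bibitem{su} L.~Susskind and J.~Uglum, Phys. Rev. D \textbf{50}, 2700 (1994).
\bibitem{dlm} J.-G.~Demers, R.~Lafrance, and R.~C.~Myers, arXiv:gr-qc/9503003.

\end{thebibliography}

\end{document}
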